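\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\title{Sharp factorization and summability\\ of the Sobolev embedding operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a Young function such that $\Phi(\sqrt t)$ is concave. We prove that the Sobolev embedding $W^{1,1}(\T^2)\hookrightarrow L_2(\T^2)$ factors through $\ell_\Phi\hookrightarrow\ell_2$ if and only if $\int_0^1\Phi(t)t^{-2}\,dt<\infty$. We also prove that, for an arbitrary Young function, it is $(\Phi,1)$-summing if and only if $\int_0^1\Phi(t)^2t^{-3}\,dt<\infty$. These criteria replace the sufficient conditions of Kazaniecki, Pawlewicz and Wojciechowski, and they show that summability is strictly weaker than factorization. Both are obtained for all limiting embeddings $W^{k,p}(\T^d)\hookrightarrow L_s(\T^d)$ with $1\le p<2$, and for symmetric sequence spaces in place of Orlicz spaces. The obstruction to factorization comes from averages of plane waves. The summing estimate comes from singular numbers.
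\end{abstract}

\section{Introduction}

The subject of this paper is the limiting Sobolev embedding
$$S=S_{d,k,p}:W^{k,p}(\T^d)\hookrightarrow L_s(\T^d),\qquad \frac1s=\frac1p-\frac kd,$$
where $d\ge2$, $k\in\{1,\dots,d-1\}$, $1\le p<2$ and $p<d/k$. We ask through which inclusions of sequence spaces it factors, and how close it comes to being absolutely summing. We write
$$\rho=\min\{s,2\},\qquad p_0=\max\Big\{\frac{2d}{2k+d},\,p\Big\}.$$

Given a symmetric sequence space $E$, an operator $T:X\to Y$ is called \emph{$(E,1)$-summing} if
$$\big\|(\|Tf_i\|_Y)_{i=1}^N\big\|_E\le C\sup_{\|F\|_{X^*}\le1}\sum_{i=1}^N|F(f_i)|$$
for all finite families in $X$. The least $C$ is $\pi_{E,1}(T)$. For $E=\ell_v$ and $E=\ell_\Phi$ one speaks of $(v,1)$-summing and $(\Phi,1)$-summing operators, see \cite{MM,DMM}. We say that $S$ \emph{factors through} $E\hookrightarrow\ell_\rho$ if it is a composition of bounded operators
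\begin{equation}\label{diagram}
W^{k,p}(\T^d)\xrightarrow{\ A\ }E\hookrightarrow\ell_\rho\xrightarrow{\ B\ }L_s(\T^d).
\end{equation}

Kislyakov \cite{Kis} showed that $S_{2,1,1}$ is not absolutely summing, and Wojciechowski \cite{Woj} showed that $S$ is $(v,1)$-summing for $v>p_0$. The closest earlier work is that of Kazaniecki, Pawlewicz and Wojciechowski \cite[Theorems 2 and 6]{KPW}. Below, $\Phi_{q,\gamma}$ is a Young function equal to $t^q|\ln t|^{-\gamma}$ near zero.

\begin{theorem}[\cite{KPW}]\label{old}
\textup{(a)} $S_{2,1,1}$ factors through $\ell_\Phi\hookrightarrow\ell_2$ if $\Phi(\sqrt t)$ is concave and $\Phi$ satisfies three further conditions (one integral inequality and two inequalities of multiplicative type).

\textup{(b)} $S_{d,k,p}$ is $(\Phi_{p_0,\gamma},1)$-summing for $\gamma>p_0(2/p-1)$.
\end{theorem}

The example given for part (a) in \cite{KPW} has $\Phi(t)=t\exp\big(-(c+o(1))|\ln t|/\ln|\ln t|\big)$ as $t\to0$. Our first result replaces the conditions of part (a) by a criterion.

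\begin{theorem}\label{main}
Let $\Phi$ be a Young function such that $\Phi(\sqrt t)$ is concave, or such that $\Phi(t)/t^2\to\infty$ as $t\to0$. The embedding $W^{1,1}(\T^2)\hookrightarrow L_2(\T^2)$ factors through $\ell_\Phi\hookrightarrow\ell_2$ if and only if
\begin{equation}\label{dini}
\int_0^1\frac{\Phi(t)}{t^2}\,dt<\infty .
\end{equation}
\end{theorem}

We derive it from a statement about all $d,k,p$, in which $\ell_{1,\infty}$ and $\ell_{p,2}$ are Lorentz spaces.

\begin{theorem}\label{factor}
Let $E\subset\ell_\rho$ be a symmetric sequence space such that
\begin{equation}\label{U}
\lim_{\delta\to0}\ \sup\big\{\|x\|_\rho:\ \|x\|_E\le1,\ \|x\|_\infty\le\delta\big\}=0.
\end{equation}
\begin{enumerate}
\item For $p=1$, the operator $S$ factors through $E\hookrightarrow\ell_\rho$ if and only if $\ell_{1,\infty}\subset E$.
\item For $1<p<2$, the operator $S$ factors through $E\hookrightarrow\ell_\rho$ if and only if $\ell_{p,2}\subset E$.
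\end{enumerate}
\end{theorem}

The ``if'' parts do not use \eqref{U}, and they follow quickly from known wavelet estimates. For $p=1$ the relevant estimate is the weak $\ell_1$ theorem of Cohen, DeVore, Petrushev and Xu \cite{CDPX}, extended by Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. The new content is the converse. It allows arbitrary operators $A$ and $B$ in \eqref{diagram}, so no other construction can do better than wavelets.

Our second result settles the summing problem, with no assumption on $E$ or $\Phi$.

\begin{theorem}\label{summing}
Let $E$ be a symmetric sequence space. Then $S$ is $(E,1)$-summing if and only if $\ell_{p_0,2}\subset E$. Moreover
$$\pi_{E,1}(S)\asymp\|Id:\ell_{p_0,2}\to E\|,$$
with constants depending only on $d,k,p$.
\end{theorem}

\begin{corollary}\label{cor}
For a Young function $\Phi$, the operator $S$ is $(\Phi,1)$-summing if and only if
$$\int_0^1\Big(\frac{\Phi(t)}{t^{p_0}}\Big)^{2/(2-p_0)}\frac{dt}t<\infty .$$
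In particular $S$ is not $(p_0,1)$-summing, and it is $(\Phi_{p_0,\gamma},1)$-summing exactly when $\gamma>1-p_0/2$. Furthermore $\pi_{v,1}(S)\asymp(v-p_0)^{1/2-1/p_0}$ as $v\downarrow p_0$.
\end{corollary}

The threshold $1-p_0/2$ is at most half of the one in Theorem \ref{old}(b). For $S_{2,1,1}$ and $\Phi=\Phi_{1,\gamma}$, factorization holds exactly when $\gamma>1$, and summability holds exactly when $\gamma>1/2$. Thus for $1/2<\gamma\le1$ the embedding is $(\Phi,1)$-summing although it does not factor through $\ell_\Phi\hookrightarrow\ell_2$. The opposite kind of question, factoring inclusions of sequence spaces through $W^{k,1}(\T^d)$, was recently studied by Pham \cite{Pham}.

Section 2 fixes the notation and lists the results we quote. Section 3 constructs the arrows $A$ and $B$ of \eqref{diagram} from wavelets. The converse has two ingredients. In Section 4 we show that any factorization must assign to each localized bump a large coordinate, with boundedly many bumps sharing a coordinate. In Section 5 we write such bumps as averages of plane waves. These are combined in Section 6: a plane wave with a single singular hyperplane must, on average, excite the coordinates of the bumps along that hyperplane at every scale. Section 7 treats Orlicz functions. Section 8 proves Theorem \ref{summing} and does not depend on Sections 4--6.

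\section{Definitions and notation}

We identify $\T^d$ with $[0,1)^d$, and regard functions supported in $(0,1)^d$ as functions on $\T^d$. We put $\langle f,g\rangle=\int fg$ and $1/q+1/q'=1$. The constants in $\lesssim$ and $\asymp$ depend on $d,k,p$ and, when a factorization is given, on that factorization. Define $r$ by
$$\frac1r=\frac1p-\frac1\rho .$$
Then $2\le r<\infty$ and $1/p_0=1/2+1/r$.

Take a norm on the finitely supported sequences which is invariant under permutations and under multiplication of the coordinates by scalars of modulus one. The associated \emph{symmetric sequence space} $E$ consists of all $x$ with $\|x\|_E=\sup_N\|(x_1,\dots,x_N,0,\dots)\|<\infty$. Let $x^*$ denote the non-increasing rearrangement of $(|x_n|)$. The Hardy--Littlewood--P\'olya principle states that
\begin{equation}\label{HLP}
\sum_{n\le N}x_n^*\le\sum_{n\le N}y_n^*\ \text{ for all }N\quad\Longrightarrow\quad\|x\|_E\le\|y\|_E .
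\end{equation}
A \emph{Young function} is a convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. The space $\ell_\Phi$ with the Luxemburg norm is a symmetric sequence space.

For $1\le q<2$ the Lorentz spaces are given by the quasi-norms
$$\|x\|_{q,\infty}=\sup_n n^{1/q}x_n^*,\qquad \|x\|_{q,2}=\Big(\sum_n n^{2/q-1}(x_n^*)^2\Big)^{1/2}.$$
We have $\ell_{q,2}\subset\ell_{q,\infty}$. Since the weight $n^{2/q-1}$ increases,
\begin{equation}\label{rearr}
\|x\|_{q,2}^2\le\sum_n n^{2/q-1}|x_n|^2 .
\end{equation}
With $N_j(x)=\#\{n:2^{-j-1}<|x_n|\le2^{-j}\}$ we have
\begin{equation}\label{levels}
\|x\|_{q,2}^2\asymp\sum_{j\in\Z}4^{-j}N_j(x)^{2/q}.
\end{equation}
Indeed, the left side is comparable to $\sum_j4^{-j}(\sum_{i\le j}N_i)^{2/q}$, and $(2^{-jq}\sum_{i\le j}N_i)_j$ is the convolution of $(2^{-jq}N_j)_j$ with a summable geometric sequence.

Fix compactly supported orthonormal tensor product wavelets $w^1,\dots,w^{2^d-1}$ on $\R^d$, real and of class $C^{k+1}$. The underlying univariate wavelet has vanishing moments of orders $0,\dots,k$ \cite[Chapter 3]{Me}. For $\lambda=(\tau,j,m)$ with $j\in\Z$ and $m\in\Z^d$, put $Q_\lambda=2^{-j}(m+[0,1)^d)$ and
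$$w_\lambda=2^{jd/s}w^\tau(2^j\cdot-m),\qquad w_\lambda^*=2^{jd/s'}w^\tau(2^j\cdot-m),\qquad c_\lambda(g)=\langle g,w_\lambda^*\rangle .$$
For $1<q<\infty$ the wavelets form an unconditional basis of $L_q(\R^d)$, and
\begin{equation}\label{square}
\|g\|_{W^{k,q}(\R^d)}\asymp\Big\|\Big(\sum_\lambda|c_\lambda(g)|^2\big(|Q_\lambda|^{-2/s}+|Q_\lambda|^{-2/p}\big)\one_{Q_\lambda}\Big)^{1/2}\Big\|_{L_q},
\end{equation}
see \cite[Chapter 6, \S2]{Me}. Unconditionality and the fact that $L_q$ has type $\min\{q,2\}$ give
\begin{equation}\label{type}
\Big\|\sum_\lambda a_\lambda w_\lambda\Big\|_{L_s}\lesssim\|a\|_\rho,\qquad \Big\|\sum_\lambda a_\lambda w^*_\lambda\Big\|_{L_{s'}}\lesssim\|a\|_{\min\{s',2\}}.
\end{equation}

Let $\Lambda_j$ be the set of $\lambda=(1,j,m)$ with $Q_\lambda\subset[1/4,3/4)^d$. Fix $j_0\ge2$ so large that $w_\lambda$ is supported in $[1/8,7/8]^d$ whenever $\lambda\in\Lambda_j$ and $j\ge j_0$. Put $\Lambda=\bigcup_{j\ge j_0}\Lambda_j$, and note that $\#\Lambda_j=2^{(j-1)d}$. Enumerate $\Lambda$ as $\lambda_1,\lambda_2,\dots$ in order of increasing $j$, so that $|Q_{\lambda_n}|\asymp1/n$. Since $W^{k,2}(\T^d)\subset W^{k,p}(\T^d)$, formula \eqref{square} with $q=2$ yields
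\begin{equation}\label{bessel}
\Big\|\sum_n a_nw_{\lambda_n}\Big\|_{W^{k,p}(\T^d)}\lesssim\Big(\sum_n n^{2/p-1}|a_n|^2\Big)^{1/2}.
\end{equation}

Finally, for a cube $R$ let $\osc_R(G)=|R|^{-1-1/d}\int_R\int_R|G(x)-G(y)|\,dx\,dy$. Consider the grids
$$\mathcal D^\alpha=\{2^j(m+[0,1)^d+(-1)^j\alpha):j\in\Z,\ m\in\Z^d\},\qquad\alpha\in\{0,\tfrac13,\tfrac23\}^d.$$
Every cube with sides parallel to the axes lies in a cube of one of these grids whose side is at most six times longer. The next theorem is due to Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. For shifted grids see \cite[Theorem 1.1]{LYYZZ}, with exponent $1$, $\beta=0$ and constant weight.

\begin{theorem}\label{cddd}
For $d\ge2$, $G\in W^{1,1}(\R^d)$ and $t>0$ we have
$$\#\{R\in\mathcal D^\alpha:\osc_R(G)>t\}\lesssim t^{-1}\|\nabla G\|_{L_1}.$$
\end{theorem}

\section{Embedding of the Sobolev space into a Lorentz sequence space}

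Let $Z=\ell_{1,\infty}$ if $p=1$, and $Z=\ell_{p,2}$ if $1<p<2$. Since $p<\rho$, we have $Z\subset\ell_{p,\infty}\subset\ell_\rho$. The coefficient estimates in the next lemma are essentially known, and we derive them in the form we need.

\begin{lemma}\label{wavelet}
There are bounded linear operators $A_0:W^{k,p}(\T^d)\to Z$ and $B_0:\ell_\rho\to L_s(\T^d)$ with $S=B_0A_0$.
\end{lemma}

\begin{proof}
Take $\chi_0\in C_c^\infty(\R^d)$ equal to $1$ on $[0,1]^d$. Extend $f$ periodically, and put $g=\chi_0f$ and $A_0f=(c_\lambda(g))_\lambda$. Let $B_0a$ be the restriction of $\sum a_\lambda w_\lambda$ to $[0,1)^d$. Then $B_0$ is bounded by \eqref{type}, and $B_0A_0f=f$ because $g\in L_s(\R^d)$. It remains to show that $\|(c_\lambda(g))\|_Z\lesssim\|g\|_{W^{k,p}}$.

Let $p=1$, so that $d/s'=k$. Fix $\tau$. By the vanishing moments, $w^\tau=\partial_i^{k-1}\eta$ for some $i$ and some bounded, compactly supported $\eta$ with integral zero. Put $G=\partial_i^{k-1}g$. Integration by parts gives
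$$|c_\lambda(g)|=2^j\Big|\int G(x)\eta(2^jx-m)\,dx\Big|\lesssim\osc_R(G),$$
where $R$ is a cube of one of the grids $\mathcal D^\alpha$ which contains the support of $\eta(2^j\cdot-m)$ and has side comparable to $2^{-j}$. Each $R$ serves boundedly many $\lambda$, so Theorem \ref{cddd} gives the estimate.

Let $1<p<2$. For a finite set $\mathcal F$ of indices, summing a geometric series gives the pointwise bound
$$\sum_{\lambda\in\mathcal F}|Q_\lambda|^{-1}\one_{Q_\lambda}\lesssim\max_{\lambda\in\mathcal F}|Q_\lambda|^{-1}\one_{Q_\lambda}\le\Big(\sum_{\lambda\in\mathcal F}|Q_\lambda|^{-2/p}\one_{Q_\lambda}\Big)^{p/2}.$$
The left side has integral $\#\mathcal F$. Let $H_n$ be the sum of the functions $|c_\lambda(g)|^2|Q_\lambda|^{-2/p}\one_{Q_\lambda}$ over those $\lambda$ with $2^{-n-1}<|c_\lambda(g)|\le2^{-n}$, and let $N_n$ be the number of such $\lambda$. Then $4^{-n}N_n^{2/p}\lesssim\|H_n\|_{L_{p/2}}$. By the reverse Minkowski inequality in $L_{p/2}$ and \eqref{square},
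$$\sum_n4^{-n}N_n^{2/p}\lesssim\Big\|\sum_nH_n\Big\|_{L_{p/2}}\lesssim\|g\|_{W^{k,p}}^2 .$$
Now apply \eqref{levels}.
\end{proof}

\section{Large coordinates of an arbitrary factorization}

The following lemma is an argument of ``large diagonal'' type. It is the only place where \eqref{U} is used.

\begin{lemma}\label{diagonal}
Suppose that $S$ factors as in \eqref{diagram} and that $E$ satisfies \eqref{U}. Let $(v_\lambda)_{\lambda\in\Lambda}$ be a bounded family in $W^{k,p}(\T^d)$ with $\langle v_\lambda,w_\lambda^*\rangle=1$. Then there are $\delta>0$, $M\in\mathbb N$ and a map $i:\Lambda\to\mathbb N$, taking each value at most $M$ times, such that
$$|(Av_\lambda)_{i(\lambda)}|\ge\delta\qquad\text{for all }\lambda\in\Lambda .$$
\end{lemma}

\begin{proof}
Fix $\lambda$, and put $x=Av_\lambda$ and $y_i=\langle Be_i,w_\lambda^*\rangle$, where $e_i$ are the unit vectors. There is $K$, independent of $\lambda$, which bounds $\|x\|_E$, $\|x\|_\rho$ and $\|y\|_{\rho'}$. Moreover
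$$\sum_ix_iy_i=\langle BAv_\lambda,w^*_\lambda\rangle=1.$$
By \eqref{U} there is $\delta>0$, independent of $\lambda$, such that the coordinates of $x$ with $|x_i|<\delta$ form a vector of $\ell_\rho$ norm at most $1/(2K)$. Therefore
$$\sum_{|x_i|\ge\delta}|x_iy_i|\ge\frac12,\qquad\text{while}\qquad\sum_{|x_i|\ge\delta}|x_i|\le\delta^{1-\rho}K^\rho .$$
So we can choose $i=i(\lambda)$ with $|x_i|\ge\delta$ and $|y_i|\ge\delta':=\delta^{\rho-1}/(2K^\rho)$.

Suppose that $i(\lambda)=i$ for all $\lambda$ in a finite set $\mathcal F$. For suitable scalars $\varepsilon_\lambda$ of modulus one, \eqref{type} gives
$$\delta'\,\#\mathcal F\le\Big\langle Be_i,\sum_{\lambda\in\mathcal F}\varepsilon_\lambda w_\lambda^*\Big\rangle\lesssim(\#\mathcal F)^{1/\min\{s',2\}}.$$
Since $s'>1$, this bounds $\#\mathcal F$.
\end{proof}

\section{Bumps as averages of plane waves}

In this section $p=1$, so $d/s=d-k$ and $d/s'=k$. We use the classical representation of a radial function as an average of plane waves \cite{John}. Let $d\theta$ be the normalized measure on the unit sphere $\Sigma\subset\R^d$.

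\begin{lemma}\label{profile}
There are $\phi\in C_c^\infty(-1,1)$ and $y\in\R^d$ such that the function $\psi(x)=\int_\Sigma\phi(x\cdot\theta)\,d\theta$ belongs to $W^{k,1}(\R^d)$ and $\int\psi(x-y)w^1(x)\,dx=1$.
\end{lemma}

\begin{proof}
Take $\phi=h^{(2d)}$ with $h\in C_c^\infty(-1,1)$ real and $\phi(0)\ne0$. Then $\psi$ is smooth and $\psi(0)\neq0$. For $|x|>1$,
$$\psi(x)=\frac{c_d}{|x|}\int_{-1}^1\phi(t)\Big(1-\frac{t^2}{|x|^2}\Big)^{(d-3)/2}dt .$$
Expand the last factor in the binomial series. The moments of $\phi$ of order less than $2d$ vanish, so $\psi(x)=|x|^{-2d-1}H(|x|^{-2})$ with $H$ analytic in the unit disc. Hence $\psi$ and all its derivatives are integrable.

The function $\widehat\psi$ is continuous and not identically zero, and the entire function $\widehat{w^1}$ is nonzero almost everywhere on $\R^d$. So $\int\psi(x-y)w^1(x)\,dx\ne0$ for some $y$. It remains to multiply $\phi$ by a constant.
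\end{proof}

\begin{lemma}\label{waves}
There exist
\begin{itemize}
\item a bounded family $(v_\lambda)_{\lambda\in\Lambda}$ in $W^{k,1}(\T^d)$ with $\langle v_\lambda,w^*_\lambda\rangle=1$,
\item a compact probability space $(\Omega,d\omega)$ with closed subsets $\Omega_\lambda$, $\lambda\in\Lambda$,
\item continuous maps $\Omega\ni\omega\mapsto u^\varepsilon_\omega\in W^{k,1}(\T^d)$, $0<\varepsilon\le1$, with $\sup_{\varepsilon,\omega}\|u_\omega^\varepsilon\|_{W^{k,1}}<\infty$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item Every $\omega$ belongs to at most $C2^{j(d-1)}$ of the sets $\Omega_\lambda$, $\lambda\in\Lambda_j$.
\item For every $\lambda\in\Lambda_j$ and every bounded linear functional $F$ on $W^{k,1}(\T^d)$,
$$|F(v_\lambda)|\le C2^{jd}\liminf_{\varepsilon\to0}\int_{\Omega_\lambda}|F(u_\omega^\varepsilon)|\,d\omega .$$
\end{enumerate}
\end{lemma}

\begin{proof}
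Take $\chi\in C_c^\infty((0,1)^d)$ equal to $1$ on $[1/8,7/8]^d$. For $\lambda=(1,j,m)\in\Lambda$ put
$$x_\lambda=2^{-j}(m+y),\qquad v_\lambda(x)=\chi(x)\,2^{j(d-k)}\psi\big(2^j(x-x_\lambda)\big).$$
By scaling and Lemma \ref{profile}, this family is bounded in $W^{k,1}$ and $\langle v_\lambda,w_\lambda^*\rangle=1$.

Choose $L$ with $|x_\lambda|+1\le L$ for all $\lambda$. Let $\Omega=\Sigma\times[-L,L]$ with the normalized product measure, and let
$$\Omega_\lambda=\{(\theta,t):|t-x_\lambda\cdot\theta|\le2^{-j}\}.$$
The points $x_\lambda$, $\lambda\in\Lambda_j$, are $2^{-j}$-separated and lie in a fixed ball. Comparing volumes, at most $C2^{j(d-1)}$ of them lie within $2^{-j}$ of a given hyperplane. This is property 1.

Let $\sigma(t)=\one_{(0,\infty)}(t)\,t^{k-1}/(k-1)!$, so that $\sigma^{(k)}$ is the Dirac measure. Let $\zeta_\varepsilon$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$, and put
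$$\sigma_\varepsilon=\sigma*\zeta_\varepsilon,\qquad u^\varepsilon_{(\theta,t)}(x)=\chi(x)\,\sigma_\varepsilon(x\cdot\theta-t).$$
The derivatives of $\sigma_\varepsilon$ of order less than $k$ are bounded on bounded sets, uniformly in $\varepsilon$. The $k$-th derivative is $\zeta_\varepsilon$, and $\int_{[0,1]^d}\zeta_\varepsilon(x\cdot\theta-t)\,dx$ is at most the largest area of a hyperplane section of the cube. Hence the functions $u_\omega^\varepsilon$ are uniformly bounded in $W^{k,1}$.

Put $\phi_j(t)=2^{j(d-k)}\phi(2^jt)$. Since $\phi_j^{(k)}*\sigma_\varepsilon=\phi_j*\zeta_\varepsilon$, we have
$$\int_\Sigma\int_{-L}^L\phi_j^{(k)}(t-x_\lambda\cdot\theta)\,u^\varepsilon_{(\theta,t)}(x)\,dt\,d\theta=\chi(x)\int_\Sigma(\phi_j*\zeta_\varepsilon)\big((x-x_\lambda)\cdot\theta\big)\,d\theta .$$
As $\varepsilon\to0$, the right side tends to $v_\lambda$ in $C^k$, hence in $W^{k,1}$. The function $\phi_j^{(k)}$ is supported in $[-2^{-j},2^{-j}]$ and bounded by $C2^{jd}$. Applying $F$ to both sides gives property 2.
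\end{proof}

\section{Factoring through the embedding $E\hookrightarrow\ell_\rho$}

\begin{proof}[Proof of Theorem \ref{factor}]
If $Z\subset E$, the inclusion is bounded by the closed graph theorem, and Lemma \ref{wavelet} gives the factorization. Conversely, suppose that $S$ factors as in \eqref{diagram}.

\emph{The case $p=1$.} Apply Lemma \ref{diagonal} to the family $(v_\lambda)$ of Lemma \ref{waves}. Fix $J_1\ge j_0$. We use property 2 for the finitely many functionals $f\mapsto(Af)_{i(\lambda)}$ with $\lambda\in\Lambda_j$ and $j\le J_1$. It gives $\varepsilon>0$ such that the sequences $x(\omega)=Au_\omega^\varepsilon$ satisfy
\begin{equation}\label{one}
\int_{\Omega_\lambda}|x(\omega)_{i(\lambda)}|\,d\omega\gtrsim2^{-jd}\qquad(\lambda\in\Lambda_j,\ j_0\le j\le J_1).
\end{equation}
Here and below the constants do not depend on $J_1$ or $\varepsilon$. Put
$$z_n=\int_\Omega x(\omega)^*_n\,d\omega .$$
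This sequence is non-increasing, and $\|z\|_E\le\sup_\omega\|x(\omega)\|_E\lesssim1$.

Let $j_0\le J\le J_1$ and sum \eqref{one} over $\lambda\in\Lambda_{j_0}\cup\dots\cup\Lambda_J$. Each $j$ contributes a fixed positive amount, because $\#\Lambda_j=2^{(j-1)d}$. On the other hand, by property 1 and $d\ge2$, a given $\omega$ lies in at most $C2^{J(d-1)}$ of the sets $\Omega_\lambda$ involved. Each coordinate of $x(\omega)$ occurs at most $M$ times. Hence
$$J-j_0+1\lesssim\int_\Omega\ \sum_{n\le C2^{J(d-1)}}x(\omega)^*_n\,d\omega\lesssim\sum_{n\le2^{J(d-1)}}z_n .$$
Taking $J=j_0$ shows that $z_1\gtrsim1$. Taking the largest $J$ with $2^{J(d-1)}\le N$, when there is one, we conclude that
$$\sum_{n\le N}\frac1n\lesssim\sum_{n\le N}z_n\qquad\text{for all }N\le N_1:=2^{J_1(d-1)}.$$
By \eqref{HLP}, $\|(1/n)_{n\le N_1}\|_E\lesssim1$. Letting $J_1\to\infty$ gives $(1/n)\in E$, that is, $\ell_{1,\infty}\subset E$.

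\emph{The case $1<p<2$.} Apply Lemma \ref{diagonal} to $v_\lambda=w_\lambda$, which is a bounded family by scaling. Let $a_1\ge\dots\ge a_N\ge0$, and let $f=\sum_n\varepsilon_na_nw_{\lambda_n}$ with independent random signs $\varepsilon_n$. Put $z_i=\mathbb E|(Af)_i|$. By \eqref{bessel},
$$\|z\|_E\le\mathbb E\|Af\|_E\lesssim\|a\|_{p,2}.$$
Moreover
$$z_{i(\lambda_n)}\ge\big|\mathbb E\,\varepsilon_n(Af)_{i(\lambda_n)}\big|=a_n|(Aw_{\lambda_n})_{i(\lambda_n)}|\ge\delta a_n .$$
Split the indices $n$ into $M$ classes, on each of which $n\mapsto i(\lambda_n)$ is injective. This gives $\|a\|_E\le M\delta^{-1}\|z\|_E\lesssim\|a\|_{p,2}$, so $\ell_{p,2}\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Phi(t)/t^\rho\to\infty$ as $t\to0$, then $\ell_\Phi\subset\ell_\rho$ and \eqref{U} holds. Indeed, for $\|x\|_\infty\le\delta$,
$$\sum_n|x_n|^\rho\le\sup_{0<t\le\delta}\frac{t^\rho}{\Phi(t)}\ \sum_n\Phi(|x_n|).$$
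Next, $(1/n)\in\ell_\Phi$ means that $\sum_n\Phi(c/n)<\infty$ for some $c>0$. By the integral test this is equivalent to \eqref{dini}. So when $\Phi(t)/t^2\to\infty$, the theorem is the case $(d,k,p)=(2,1,1)$ of Theorem \ref{factor}.

If $\Phi(\sqrt t)$ is concave, then $\Phi(t)/t^2$ is non-increasing. Either it tends to infinity at zero, and the previous case applies, or $\Phi(t)\asymp t^2$ near zero. In the latter case $\ell_\Phi=\ell_2$, and both statements of the theorem are true.
\end{proof}

\section{Examples of Orlicz functions}

The next lemma translates the condition $\ell_{q,2}\subset\ell_\Phi$ into a condition on $\Phi$.

\begin{lemma}\label{orlicz}
Let $1\le q<2$. Then $\ell_{q,2}\subset\ell_\Phi$ if and only if $\int_0^1(\Phi(t)t^{-q})^{2/(2-q)}\,dt/t<\infty$.
\end{lemma}

\begin{proof}
Put $b_j=2^{jq}\Phi(2^{-j})$ for $j\ge0$. Since $\Phi$ is monotone, the integral is finite if and only if $b\in\ell_{2/(2-q)}$. This space is the dual of $\ell_{2/q}$.

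Suppose that $b\in\ell_{2/(2-q)}$ and $\|x\|_{q,2}\le1$. Then $\|x\|_\infty\le1$. By H\"older's inequality and \eqref{levels},
$$\sum_n\Phi(|x_n|)\le\sum_{j\ge0}b_j\,2^{-jq}N_j(x)\lesssim\|b\|_{2/(2-q)} .$$

Conversely, suppose that $\ell_{q,2}\subset\ell_\Phi$. By \eqref{levels} there is $\varepsilon>0$ such that $\sum\Phi(|x_n|)\le1$ whenever $\|(2^{-jq}N_j(x))_j\|_{2/q}\le\varepsilon$. Let $(\beta_j)_{j\ge0}$ be non-negative and finitely supported, with $\|\beta\|_{2/q}\le\varepsilon$. Let $x$ have $\lfloor2^{jq}\beta_j\rfloor$ entries equal to $2^{-j}$ for each $j$, and no other nonzero entries. By convexity $\Phi(2^{-j})\le2^{-j}\Phi(1)$, so
$$\sum_j\beta_jb_j\le\sum_{j\ge0}(N_j(x)+1)\Phi(2^{-j})\le1+2\Phi(1).$$
By duality, $b\in\ell_{2/(2-q)}$.
\end{proof}

For $\Phi_{q,\gamma}$ the integral in Lemma \ref{orlicz} converges exactly when $\gamma>1-q/2$. For $\Phi_{1,\gamma}$, condition \eqref{dini} holds exactly when $\gamma>1$. Since $p<\rho$, Theorem \ref{factor} applies to $\Phi_{p,\gamma}$. It shows that $S$ factors through $\ell_{\Phi_{p,\gamma}}\hookrightarrow\ell_\rho$ if and only if
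$$\gamma>1\quad\text{when }p=1,\qquad\qquad\gamma>1-\frac p2\quad\text{when }1<p<2 .$$
The threshold is thus discontinuous at $p=1$.

For $p=1$ there is a smallest symmetric space satisfying \eqref{U} through which $S$ factors. It is the Marcinkiewicz space with the norm $\sup_N\big(\sum_{n\le N}x_n^*\big)\big/\big(\sum_{n\le N}1/n\big)$. This space satisfies \eqref{U} because $x_n^*\lesssim n^{-1}\ln(n+1)$ on its unit ball. By \eqref{HLP}, it is contained in every symmetric sequence space that contains $(1/n)$.

\section{$(E,1)$-summing embedding via singular numbers}

We use Grothendieck's theorem combined with the Pietsch domination theorem \cite[Chapters 2 and 3]{DJT}, in the following form.

\begin{theorem}\label{GT}
There is an absolute constant $K$ with the following property. For every operator $T$ from $\ell_\infty^N$ into an $L_p$ space, $1\le p\le2$, there are $\mu_i\ge0$ with $\sum\mu_i^2=1$ and
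$$\|Ta\|\le K\|T\|\Big(\sum_i\mu_i^2|a_i|^2\Big)^{1/2}\qquad(a\in\ell_\infty^N).$$
\end{theorem}

This reduces the problem to operators defined on a Hilbert space. The first step of the next lemma is V.~Milman's flat vector argument. Related estimates for Bernstein numbers of Sobolev embeddings are due to Bourgain and Gromov \cite{BG} and to Lang and Mihula \cite{LM}. For the general connection between summing norms and $s$-numbers see \cite{Pie,DMM}.

\begin{lemma}\label{singular}
Let $V:\ell_2^N\to\ell_{p,\infty}$ be linear, with $\|Vx\|_{p,\infty}\le\|x\|_2$. Then
$$\sum_{i=1}^N\|Ve_i\|_\rho^2\lesssim\sum_{n=1}^Nn^{-2/r}.$$
\end{lemma}

\begin{proof}
Let $a_1\ge\dots\ge a_N$ be the singular numbers of $V:\ell_2^N\to\ell_2$, and let $h_1,\dots,h_N$ be a corresponding orthonormal basis of $\ell_2^N$. We first show that
\begin{equation}\label{sing}
a_n\lesssim n^{1/2-1/p}.
\end{equation}
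We may assume $a_n>0$. Then $Y=V(\operatorname{span}\{h_1,\dots,h_n\})$ is an $n$-dimensional subspace of $c_0$. An extreme point $y$ of its unit ball in the supremum norm has at least $n$ coordinates of modulus one. Otherwise some nonzero $y'\in Y$ would vanish on all such coordinates, and $y\pm\varepsilon y'$ would lie in the ball for small $\varepsilon$.

Rescale $y$ so that $y=Vx$ with $x\in\operatorname{span}\{h_1,\dots,h_n\}$ and $\|x\|_2=1$. Then $y_1^*=\dots=y_n^*$, so $y_i^*\le\max\{i,n\}^{-1/p}$ for all $i$. Hence $a_n\le\|y\|_2\lesssim n^{1/2-1/p}$, which is \eqref{sing}.

If $\rho=2$, then $1/r=1/p-1/2$, and the lemma follows from $\sum_i\|Ve_i\|_2^2=\sum_na_n^2$.

If $\rho<2$, then $r>2$. Let $P_m$ be the orthogonal projection onto the span of those $h_n$ with $2^m\le n<2^{m+1}$. Let $x$ be a unit vector in its range and put $y=Vx$. We treat the $2^m$ largest coordinates of $y$ by H\"older's inequality and \eqref{sing}, and the rest by the weak type bound:
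$$\|y\|_\rho\le2^{m(1/\rho-1/2)}\|y\|_2+\Big(\sum_{i>2^m}i^{-\rho/p}\Big)^{1/\rho}\lesssim2^{-m/r}.$$
Since $\sum_i\|P_me_i\|_2^2=\operatorname{rank}P_m\le2^m$, Minkowski's inequality gives
$$\Big(\sum_i\|Ve_i\|_\rho^2\Big)^{1/2}\le\sum_m\Big(\sum_i\|VP_me_i\|_\rho^2\Big)^{1/2}\lesssim\sum_{2^m\le N}2^{m(1/2-1/r)}\lesssim N^{1/2-1/r}.$$
Finally, $N^{1-2/r}\le\sum_{n\le N}n^{-2/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{summing}]
Put $D=\|Id:\ell_{p_0,2}\to E\|\in(0,\infty]$, and recall that $2/p_0-1=2/r$. For $f_1,\dots,f_N\in W^{k,p}(\T^d)$, the quantity $\sup_{\|F\|\le1}\sum|F(f_i)|$ is the norm of the operator $T:\ell_\infty^N\to W^{k,p}(\T^d)$ given by $Te_i=f_i$.

\emph{Upper bound.} Assume that $\|T\|\le1$ and that all $f_i\ne0$. The space $W^{k,p}(\T^d)$ is isomorphic to a subspace of an $L_p$ space. So Theorem \ref{GT} gives $\mu_i>0$ with $\sum\mu_i^2=1$ such that the operator
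$$U:\ell_2^N\to W^{k,p}(\T^d),\qquad Ue_i=f_i/\mu_i,$$
satisfies $\|U\|\lesssim1$. Put $V=A_0U$ and $b_i=\|Ve_i\|_\rho$. By Lemma \ref{wavelet}, $\|f_i\|_{L_s}\lesssim\mu_ib_i$ and $\|Vx\|_{p,\infty}\lesssim\|x\|_2$. Apply Lemma \ref{singular} to the restriction of $V$ to the $n$ coordinates with the largest $b_i$. This gives
\begin{equation}\label{major}
\sum_{i\le n}(b_i^*)^2\lesssim\sum_{i\le n}i^{-2/r}\qquad(n\le N).
\end{equation}

Choose $c_1,\dots,c_N\ge0$ defining a functional of norm one on the first $N$ coordinates of $E$, such that $\|(\mu_ib_i)\|_E=\sum c_i\mu_ib_i$. By the Cauchy--Schwarz inequality, rearrangement, and summation by parts with \eqref{major},
$$\|(\mu_ib_i)\|_E\le\Big(\sum_i(c_i^*b_i^*)^2\Big)^{1/2}\lesssim\Big(\sum_i(c_i^*)^2i^{-2/r}\Big)^{1/2}=\sum_ic_i^*\,\nu_i\,i^{-1/r}$$
for some non-negative unit vector $\nu\in\ell_2^N$. By symmetry, $c^*$ also defines a functional of norm one. So the last sum is at most $\|(\nu_ii^{-1/r})\|_E$, and this is at most $D$ by \eqref{rearr}. Thus $\pi_{E,1}(S)\lesssim D$.

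\emph{Lower bound.} There is a sequence $(u_n)$ in $W^{k,p}(\T^d)$ such that
$$\Big\|\sum_na_nu_n\Big\|_{W^{k,p}}\lesssim\|a\|_2,\qquad\|u_n\|_{L_s}\gtrsim n^{-1/r}.$$
If $s\le2$, then $1/r=k/d$. Enumerate $\Z^d$ as $m_1,m_2,\dots$ by increasing length, and take $u_n(x)=(1+|m_n|)^{-k}e^{2\pi\mathrm{i}\,m_n\cdot x}$. The first estimate then follows from Parseval's identity in $W^{k,2}$. If $s>2$, then $1/r=1/p-1/2$. Take $u_n=n^{-1/r}w_{\lambda_n}$ and use \eqref{bessel}.

Given $x_1\ge\dots\ge x_N\ge0$, put $f_n=x_nn^{1/r}u_n$. Then $\|T\|\lesssim\|x\|_{p_0,2}$ and $\|f_n\|_{L_s}\gtrsim x_n$. Hence $\|x\|_E\lesssim\pi_{E,1}(S)\|x\|_{p_0,2}$, that is, $D\lesssim\pi_{E,1}(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The integral criterion and its special cases follow from Theorem \ref{summing} and Lemma \ref{orlicz}. For $p_0<v<2$ define $u$ by $1/u=1/v-1/2$. H\"older's inequality, which is an equality for $x_n=n^{-u/(rv)}$, gives
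$$\|Id:\ell_{p_0,2}\to\ell_v\|=\Big(\sum_nn^{-u/r}\Big)^{1/u}.$$
As $v\downarrow p_0$ we have $u/r-1\asymp v-p_0$ and $1/u=1/r+O(v-p_0)$. So this norm is comparable to $(v-p_0)^{-1/r}=(v-p_0)^{1/2-1/p_0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J. Bourgain, M. Gromov, \emph{Estimates of Bernstein widths of Sobolev spaces}, in: Geometric Aspects of Functional Analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 176--185.

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, \emph{Harmonic analysis of the space BV}, Rev. Mat. Iberoamericana 19 (2003), 235--263.

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev, H. Xu, \emph{Nonlinear approximation and the space $BV(\R^2)$}, Amer. J. Math. 121 (1999), 587--628.

\bibitem{DMM} A. Defant, M. Masty{\l}o, C. Michels, \emph{Summing inclusion maps between symmetric sequence spaces}, Trans. Amer. Math. Soc. 354 (2002), 4473--4492.

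\bibitem{DJT} J. Diestel, H. Jarchow, A. Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem{John} F. John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, 1955.

\bibitem{KPW} K. Kazaniecki, A. Pawlewicz, M. Wojciechowski, \emph{Factoring the Sobolev embedding operator}, arXiv:2503.20478.

\bibitem{Kis} S. V. Kislyakov, \emph{Sobolev imbedding operators and the nonisomorphism of certain Banach spaces}, Funct. Anal. Appl. 9 (1975), 290--294.

\bibitem{LM} J. Lang, Z. Mihula, \emph{Different degrees of non-compactness for optimal Sobolev embeddings}, arXiv:2211.07282.

\bibitem{LYYZZ} Y. Li, D. Yang, W. Yuan, Y. Zhang, Y. Zhao, \emph{Sharp weighted Cohen--Dahmen--Daubechies--DeVore inequality with applications to (weighted) critical Sobolev spaces, Gagliardo--Nirenberg inequalities, and Muckenhoupt weights}, arXiv:2405.19790.

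\bibitem{MM} L. Maligranda, M. Masty{\l}o, \emph{Inclusion mappings between Orlicz sequence spaces}, J. Funct. Anal. 176 (2000), 264--279.

\bibitem{Me} Y. Meyer, \emph{Wavelets and Operators}, Cambridge University Press, 1992.

\bibitem{Pham} J. Pham, \emph{Complemented Hilbert subspaces and dimension in endpoint Sobolev spaces}, arXiv:2612.15855.

\bibitem{Pie} A. Pietsch, \emph{Eigenvalues and $s$-Numbers}, Cambridge University Press, 1987.

\bibitem{Woj} M. Wojciechowski, \emph{On the summing property of the Sobolev embedding operators}, Positivity 1 (1997), 165--170.

\end{thebibliography}

\end{document}
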